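\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uS}{\underline{S}}
\newcommand{\ZPi}{\ZZ[\underline{\Pi(X)}]}
\newcommand{\Zpi}{\ZZ[\underline{\pi_1(X)}]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
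\newcommand{\id}{\mathrm{id}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cof}{\rightarrowtail}

\title{Genuine equivariant linearization by an exact functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calle, Chan and Mejia attach a genuine $G$-spectrum to a coefficient system of rings, split its fixed points, and construct a $2$-connected linearization map out of the equivariant $A$-theory of Malkiewich and Merling. We give a shorter proof of these results. We model retractive spaces by simplicial $G$-sets and index our categories by finite $G$-sets. Linearization is then an exact functor, and its compatibility with restrictions, transfers and splittings is given by bijections of bases. The argument needs no basepoint or connectivity hypothesis.
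\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wall's finiteness obstruction and Whitehead torsion take values in quotients of the groups $K_0$ and $K_1$ of the ring $\ZZ[\pi_1(X)]$. Waldhausen's spectrum $A(X)$ refines the $K$-theory of this ring by replacing modules with retractive spaces over $X$ \cite{Wal}. Taking chains on the universal cover defines the \emph{linearization map}
\[
\ell\colon A(X)\to K(\ZZ[\pi_1(X)]),
\]
and because $\ell$ is $2$-connected, both invariants lift to $A(X)$.

If a finite group $G$ acts on $X$, the corresponding invariants involve all the fixed point spaces $X^H$ at once. L\"uck placed them in the $K$-theory of modules over the fundamental category of $X$ \cite{Luck}. On the side of $A$-theory, Malkiewich and Merling built a genuine $G$-spectrum $A_G(X)$ \cite{MM}. Badzioch and Dorabia\l a \cite{BD}, and independently Rognes, showed that
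\[
A_G(X)^G\simeq \prod_{(H)\leq G}A(X^H_{hWH}).
\]
Calle, Chan and Mejia \cite{CCM} connected the two theories. We give a shorter proof of their four main theorems, which are stated below. The first provides the target of the linearization.

\begin{introtheorem}[Theorems \ref{thm:exists} and \ref{thm:Ksplit}]\label{A}
Every coefficient system of rings $\uS\colon\cO_G^{\op}\to\mathrm{Ring}$ has an associated genuine $G$-spectrum $K_G(\uS)$. Its $H$-fixed points are the $K$-theory of finitely generated projective modules over the restriction of $\uS$ to $H$, and its transfers are given by induction. There is a splitting
\[
K_G(\uS)^G\simeq\prod_{(H)\leq G}K(\uS^H_\theta),
\]
where $\uS^H_\theta$ is the twisted group ring $\uS(G/H)_\theta[WH]$.
\end{introtheorem}

The proof works equally well for rings with several objects. We can therefore apply it to the system $\ZPi$ of linearized fundamental groupoids of the spaces $X^H$. If $X$ is based and every $X^H$ is connected, then
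\[
K_G(\ZPi)\simeq K_G(\Zpi),\qquad\text{where }\Zpi(G/H)=\ZZ[\pi_1(X^H)];
\]
see Example \ref{ex:connected}. In that case the next three statements become those of \cite{CCM}.

\begin{introtheorem}[Corollary \ref{cor:invariants}]\label{B}
The equivariant Euler characteristic, finiteness obstruction and Whitehead torsion are represented by elements of $\pi_0^GA_G(X)$ and $\pi_1^GA_G(X)$.
\end{introtheorem}

This follows from L\"uck's work and the main theorem.

\begin{introtheorem}[Theorem \ref{thm:connected}]\label{C}
For every $G$-space $X$ there is a map in the genuine equivariant stable homotopy category
\[
L\colon A_G(X)\to K_G(\ZPi)
\]
whose underlying map is the classical linearization. For all $H\leq G$, it is bijective on $\pi_0^H$ and $\pi_1^H$ and surjective on $\pi_2^H$.
\end{introtheorem}

As in \cite{CCM}, the connectivity comes from a description of $L$ on fixed points.

\begin{introtheorem}[Theorem \ref{thm:compatible}]\label{D}
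For every $G$-space $X$ and every $H\leq G$, the projections of the two splittings fit into a homotopy commutative square
\[
\begin{tikzcd}
A_G(X)^G\ar[r,"L^G"]\ar[d] & K_G(\ZPi)^G\ar[d]\\
A(X^H_{hWH})\ar[r,"\ell"'] & K(\ZZ[\Pi(X^H_{hWH})]).
\end{tikzcd}
\]
\end{introtheorem}

The proof in \cite{CCM} uses singular chains of topological spaces. These preserve pushouts and commute with transfers only up to quasi-isomorphism. To obtain a map of $G$-spectra, that proof needs a multifunctorial $S'_\bullet$-construction, lax transformations, and a comparison between enriched and $\infty$-categorical spectral Mackey functors. We avoid all three by changing the source of the functor. The chain complex of a retractive \emph{simplicial} $G$-set is degreewise free on its orbits of relative simplices. It is therefore an exact functor, and it commutes with transfers up to isomorphism. The cost is one comparison of models, Lemma \ref{lem:models}.

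Two further changes shorten the rest. First, we index by finite $G$-sets instead of subgroups. Induction becomes a sum over lifts, and no double coset calculation is needed. Second, we compare the splittings through the inclusions of their summands instead of the projections. The resulting square of functors commutes up to isomorphism, by unique path lifting.

Most of the ingredients are known. Simplicial retractive sets and the additivity and approximation theorems are from \cite{Wal}. Chains over the fundamental category and their splitting by isotropy are from \cite{Luck}. Our proof of the algebraic splitting is the usual argument for triangular matrix rings (compare \cite{DG}). The proof of Proposition \ref{prop:Asplit} is that of \cite{BD} in simplicial form. We pass from categories to $G$-spectra by the construction of \cite{MM}, which follows Barwick \cite{Bar}; the use of the universal property of spans at this step also appears in \cite{CCM}. A version with fundamental groupoids is outlined in \cite[\S4.3]{CCM}, for $X^G$ nonempty and each $\pi_0(X^H)$ finite. We use no result of \cite{CCM}.

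\subsection{Outline}
Section \ref{sec:background} sets up modules over coefficient systems. Section \ref{sec:K} proves Theorem \ref{A}, and Section \ref{sec:A} proves Theorems \ref{B}, \ref{C} and \ref{D}. The appendix recalls the construction of Malkiewich and Merling in the functorial form that we need.

\subsection{Notation and Conventions}
The group $G$ is finite, $\cO_G$ is its orbit category, and $WH=N_G(H)/H$. We fix representatives $H_1,\dots,H_n$ of the conjugacy classes of subgroups with $|H_1|\geq\dots\geq|H_n|$. For an orbit $U$ we write $Y^U=\mathrm{Map}_G(U,Y)$, so that $Y^{G/H}=Y^H$. Spaces are compactly generated and weak Hausdorff. The letter $K$ denotes the spectrum given by the $S_\bullet$-construction, formed in a larger universe where necessary.

\section{Background on coefficient systems and their modules}\label{sec:background}

A \emph{ringoid} is a small category enriched in abelian groups, so a ring is a ringoid with one object. A \emph{module} over a ringoid $\cA$ is a covariant additive functor from $\cA$ to abelian groups. It is \emph{free} if it is a sum of representable modules $\cA(a,-)$, and \emph{projective} if it is a summand of a free module. The summands of finite sums of representables form a Waldhausen category $\Proj(\cA)$, with split injections as cofibrations and isomorphisms as weak equivalences. We put $K(\cA)=K(\Proj(\cA))$.

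\begin{definition}
A \emph{coefficient ringoid} is a functor $\uS$ from $\cO_G^{\op}$ to ringoids. Its \emph{total ringoid} $\Gamma(\uS)$ has as objects the pairs $(U,a)$, with $U$ an orbit and $a$ an object of $\uS(U)$. Its morphisms and composition are
\[
\Gamma(\uS)\big((V,b),(U,a)\big)=\bigoplus_{\alpha\colon U\to V}\uS(U)(\alpha^*b,a),
\qquad
(\alpha,\varphi)\circ(\beta,\psi)=(\beta\alpha,\ \varphi\circ\alpha^*\psi).
\]
An \emph{$\uS$-module} is a module over $\Gamma(\uS)$. We write $\uS^H_\theta$ for the full subringoid of $\Gamma(\uS)$ on the objects over $G/H$.
\end{definition}

\begin{example}\label{ex:rings}
Suppose that $\uS$ takes values in rings. An $\uS$-module is then a system of left $\uS(U)$-modules $M(U)$ with semilinear restriction maps, as in \cite{CCM}. The endomorphisms of $G/H$ are the maps $gH\mapsto gwH$ for $w\in WH$, and composition reads
\[
(w,\varphi)(w',\psi)=(ww',\ \varphi\cdot w(\psi)).
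\]
Thus $\uS^H_\theta$ is the twisted group ring $\uS(G/H)_\theta[WH]$.
\end{example}

\begin{example}
Let $\Pi(B)$ be the fundamental groupoid of a simplicial set $B$; its objects are the vertices of $B$. A simplicial $G$-set $X$ gives the coefficient ringoid $\ZPi\colon U\mapsto\ZZ[\Pi(X^U)]$. For a $G$-space we first apply $\Sing$. The modules over $\ZPi$ are L\"uck's modules over the fundamental category of $X$.
\end{example}

\subsection{Restriction and induction}
Let $T$ be a finite $G$-set. Write $\uS\times T$ for the coefficient ringoid whose value on $U$ is a disjoint union of copies of $\uS(U)$, one for each $G$-map $t\colon U\to T$. The objects of $\Gamma(\uS\times T)$ are triples $(U,a,t)$. The morphisms $(V,b,s)\to(U,a,t)$ are sums of pairs $(\alpha,\varphi)$ with $s\alpha=t$. Let $\Mod_{\uS}(T)$ be the category of modules over this ringoid, and $\Proj_{\uS}(T)$ the subcategory of finitely generated projectives.

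For a $G$-map $f\colon T'\to T$, define
\begin{equation}\label{eq:indres}
(f^*M)(U,a,t')=M(U,a,ft'),\qquad
(f_!N)(U,a,t)=\bigoplus_{ft'=t}N(U,a,t').
\end{equation}
In the second formula, $(\alpha,\varphi)$ carries the summand indexed by $s'$ to the one indexed by $s'\alpha$.

\begin{lemma}\label{lem:indres}
The categories $\Mod_{\uS}(T)$ have the following properties.
\begin{enumerate}[\rm(1)]
\item Restriction identifies the category of a finite disjoint union with the product of the categories of its summands.
\item The functor $f_!$ is left adjoint to $f^*$.
\item Given $g\colon T''\to T$, let $g'$ and $f'$ be the projections from $T'\times_TT''$ to $T'$ and $T''$. The canonical map $f'_!g'^*\to g^*f_!$ is an isomorphism.
\item Both $f^*$ and $f_!$ preserve projective modules and finitely generated projective modules.
\end{enumerate}
\end{lemma}

\begin{proof}
A map from an orbit to a disjoint union lands in exactly one summand, which gives (1). For (2), maps $f_!N\to M$ and maps $N\to f^*M$ are both natural families $N(U,a,t')\to M(U,a,ft')$. In (3), each side evaluated at $(U,a,t'')$ is the sum of the groups $N(U,a,t')$ with $ft'=gt''$, and the map is the identity of this sum.

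Both functors preserve sums, so it suffices to check (4) on representables. By adjunction, $f_!$ takes the module represented by $(V,b,s')$ to the one represented by $(V,b,fs')$. If $M$ is represented by $(V,b,s)$, then $(f^*M)(U,a,t')$ is the sum of the groups $\uS(U)(\alpha^*b,a)$ over all lifts $(\alpha,t')\colon U\to V\times_TT'$ of $t'$. Decompose $V\times_TT'$ into orbits $V_k$, with projections $\beta_k$ to $V$ and $s_k$ to $T'$. Then $f^*M$ is the finite sum of the modules represented by $(V_k,\beta_k^*b,s_k)$.
\end{proof}

The category of orbits over $G/H$ is equivalent to $\cO_H$. So $\Mod_{\uS}(G/H)$ is the category of modules over the restriction of $\uS$ to $H$. For a map $f$ between orbits, $f^*$ is the usual restriction or conjugation functor, and its left adjoint $f_!$ is induction.

\section{The \textit{K}-theory of a coefficient system}\label{sec:K}

The first three properties in Lemma \ref{lem:indres} are what is needed to build a $G$-spectrum.

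\begin{definition}\label{def:system}
A \emph{Mackey system} $\cC$ is a contravariant pseudofunctor $f\mapsto f^*$ from finite $G$-sets to Waldhausen categories and exact functors, such that:
\begin{enumerate}[(1)]
\item finite disjoint unions are sent to products, up to equivalence;
\item each $f^*$ has an exact left adjoint $f_!$;
\item the map $f'_!g'^*\to g^*f_!$ is invertible for every pullback square.
\end{enumerate}
A \emph{morphism} of Mackey systems is a pseudonatural family of exact functors $\Phi_T$ for which the canonical maps $f_!\Phi\to\Phi f_!$ are invertible.
\end{definition}

\begin{proposition}[after {\cite[\S4]{MM}}]\label{prop:machine}
A Mackey system $\cC$ determines a genuine $G$-spectrum $K_G(\cC)$ with $K_G(\cC)^H\simeq K(\cC(G/H))$. Its restrictions and conjugations are induced by the functors $f^*$, and its transfers by the functors $f_!$. A morphism $\Phi$ induces a map of $G$-spectra which is $K(\Phi_{G/H})$ on $H$-fixed points.
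\end{proposition}

The proof is in Appendix \ref{app}. Additive functors between categories of projectives are exact, so Lemma \ref{lem:indres} says that $T\mapsto\Proj_{\uS}(T)$ is a Mackey system. Setting $K_G(\uS)=K_G(\Proj_{\uS})$, we obtain the first half of Theorem \ref{A}.

\begin{theorem}\label{thm:exists}
Every coefficient ringoid $\uS$ has a genuine $G$-spectrum $K_G(\uS)$ with $K_G(\uS)^H\simeq K(\Proj_{\uS}(G/H))$. Its structure maps are induced by restriction, conjugation and induction of modules. \qed
\end{theorem}

\subsection{A splitting by isotropy}
We will use the following lemma twice.

\begin{lemma}\label{lem:split}
Let $\iota_i\colon\cC_i\to\cC$ and $p_i\colon\cC\to\cC_i$, for $1\leq i\leq n$, be exact functors of Waldhausen categories. Assume that:
\begin{enumerate}[\rm(a)]
\item there are cofibration sequences $F_{i-1}\cof F_i\twoheadrightarrow\gr_i$ of exact endofunctors of $\cC$, with $F_0=0$, $F_n=\id$, and $\gr_i$ naturally weakly equivalent to $\iota_ip_i$;
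\item $p_i\iota_j$ is naturally weakly equivalent to the identity if $i=j$, and to zero otherwise.
\end{enumerate}
Then $\sum_iK(\iota_i)$ and $(K(p_i))_i$ are inverse equivalences between $\prod_iK(\cC_i)$ and $K(\cC)$.
\end{lemma}

\begin{proof}
Natural weak equivalences induce homotopies, and the additivity theorem gives $K(F_i)\simeq K(F_{i-1})+K(\gr_i)$ \cite[1.3.1, 1.3.2]{Wal}. So (a) says that $\sum_iK(\iota_i)K(p_i)\simeq\id$, and (b) says the same of the other composite.
\end{proof}

\begin{theorem}\label{thm:Ksplit}
Let $\iota_i$ be extension of scalars along $\uS^{H_i}_\theta\subseteq\Gamma(\uS)$. These functors induce an equivalence
\[
\prod_{i=1}^nK(\uS^{H_i}_\theta)\xrightarrow{\ \simeq\ }K(\Gamma(\uS))\simeq K_G(\uS)^G.
\]
\end{theorem}

\begin{proof}
Say that a module represented by an object over $G/H_i$ has \emph{type $i$}. Every representable is isomorphic to one of some type. A map from type $i$ to type $j$ is a sum of terms indexed by $G$-maps $G/H_i\to G/H_j$, so it vanishes unless $j\leq i$. Maps between finite sums of representables are therefore block triangular matrices.

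For such a sum $M$, let $F_iM$ be the sum of its summands of type at most $i$. Let $p_iM$ be the free $\uS^{H_i}_\theta$-module on the objects that represent its summands of type $i$, and let $p_i$ send a matrix to its $i$th diagonal block. By triangularity, $F_i$ and $p_i$ are additive functors. Since $\iota_i$ takes representables to representables, $p_i\iota_j$ is the identity for $i=j$ and zero otherwise, and there is a natural exact sequence
\[
0\to F_{i-1}M\to F_iM\to\iota_ip_iM\to0.
\]
These functors and relations extend to direct summands. The sequence stays exact, and it splits because its terms are projective. Now apply Lemma \ref{lem:split}.
\end{proof}

Together with Example \ref{ex:rings}, this proves Theorem \ref{A}.

\begin{example}\label{ex:connected}
Suppose that $X$ has a $G$-fixed basepoint and that every $X^H$ is connected. The endomorphisms of the basepoint form the coefficient ring $\Zpi\subseteq\ZPi$. For each $T$, the inclusion $\Gamma(\Zpi\times T)\subseteq\Gamma(\ZPi\times T)$ is full and essentially surjective. Restriction along it commutes with the functors \eqref{eq:indres}, and with the $\iota_i$ up to isomorphism. It therefore gives an equivalence $K_G(\ZPi)\simeq K_G(\Zpi)$ that respects the splittings.
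\end{example}

\subsection{Passing to perfect complexes}\label{sec:perf}
For a ringoid $\cA$, let $\Perf(\cA)$ consist of the bounded below complexes of projective modules that are chain homotopy equivalent to bounded complexes in $\Proj(\cA)$. The cofibrations are the degreewise split injections, and the weak equivalences are the chain homotopy equivalences. We use two standard facts. First, $\Perf(\cA)$ is closed under homotopy retracts, because $\Proj(\cA)$ is idempotent complete \cite[Theorem 2.8]{BS}. Second, the inclusion $\Proj(\cA)\to\Perf(\cA)$ is an equivalence on $K$-theory; this is the Gillet--Waldhausen theorem \cite[1.11.7, 1.9.8]{TT}.

Applying Lemma \ref{lem:indres} degreewise, we see that $\Perf_{\uS}(T)=\Perf(\Gamma(\uS\times T))$ is a Mackey system and that $\Proj_{\uS}\to\Perf_{\uS}$ is a morphism. The induced map is an equivalence on all fixed points, so
\begin{equation}\label{eq:perf}
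K_G(\uS)\simeq K_G(\Perf_{\uS}).
\end{equation}
The functors $\iota_i$ also extend degreewise, so Theorem \ref{thm:Ksplit} holds with $\Perf$ in place of $\Proj$.

\section{Equivariant \textit{A}-theory and its linearization}\label{sec:A}

\subsection{Background on retractive spaces}
Let $X$ be a $G$-space or a simplicial $G$-set. A \emph{retractive object} over $X$ is an equivariant diagram $X\to Y\xrightarrow{r}X$ whose composite is the identity. A map of retractive objects is a \emph{weak equivalence} if it is one on all fixed points. A \emph{$0$-cell} is an object $X\amalg G/H$, with retraction given by a point (or vertex) of $X^H$.

The \emph{finitely dominated} objects form the smallest class that contains $X$ and the $0$-cells and is closed under homotopy pushouts and under retracts in the homotopy category. This is the usual class of homotopy retracts of finite relative $G$-CW complexes. Indeed, that class is closed under these operations, and finite complexes are iterated homotopy pushouts of $0$-cells. The definition gives the following criterion.
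\begin{itemize}
\item[$(*)$] Suppose that a functor on retractive objects preserves the zero object, weak equivalences and homotopy pushouts. If it takes $0$-cells to finitely dominated objects (or perfect complexes), then it does the same to all finitely dominated objects.
\end{itemize}

We consider three Waldhausen categories of finitely dominated objects. In each, the map $X\to Y$ is required to be a cofibration.
\begin{itemize}
\item $R^G_{\fd}(X)$, for a $G$-space $X$, has as cofibrations the maps with the equivariant fiberwise homotopy extension property. This is the category used in \cite{MM,CCM}.
\item $R^G_h(X)$ has as cofibrations the maps with the ordinary equivariant homotopy extension property.
\item $R^G_s(X)$, for a simplicial $G$-set $X$, has the injections as cofibrations.
\end{itemize}
All three are saturated, and fiberwise mapping cylinders give them cylinder functors satisfying the cylinder axiom. We drop the superscript for the trivial group, so that $A(B)=K(R_s(B))$ for a simplicial set $B$ \cite[\S2.1]{Wal}.

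An object over $X\times T$ is a family $(Y_t)_{t\in T}$ of objects over $X$, permuted by $G$. For $T=G/H$, it amounts to an $H$-equivariant object over $X$. Pullback and pushout along $X\times T'\to X\times T$ are adjoint functors, given by
\[
(f^*Y)_{t'}=Y_{f(t')},\qquad (f_!Y)_t=\bigvee_{f(t')=t}Y_{t'}.
\]
The functor $f_!$ is exact by the gluing lemma. The functor $f^*$ is exact because $(f^*Y)^H$ is the disjoint union of the $Y^H_{f(t')}$ over $t'\in T'^H$. Both take $0$-cells to finite sums of $0$-cells. Conditions (1) and (3) of Definition \ref{def:system} hold by the formulas, so each of the three categories gives a Mackey system. The $G$-spectrum of Malkiewich and Merling, in its finitely dominated form, is
\[
A_G(X)=K_G\big(R^G_{\fd}(X\times-)\big).
\]

\begin{lemma}\label{lem:models}
For every $G$-space $X$ there are morphisms of Mackey systems
\[
R^G_{\fd}(X\times-)\hookrightarrow R^G_h(X\times-)\xleftarrow{\ \rho\ }R^G_s(\Sing X\times-)
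\]
that induce equivalences of $G$-spectra. Here $\rho(Y)_t=|Y_t|\cup_{|\Sing X|}X$.
\end{lemma}

\begin{proof}
Both functors act separately on each $Y_t$ and preserve sums, so they commute with $f^*$ and $f_!$. For the remaining claims we may replace $X$ by $X\times T$ and take $T$ to be a point.

The functor $\rho$ is left adjoint to $\Sing$ and preserves cofibrations. Since $|\Sing X|\to X$ is a weak equivalence, so is $|Y|\to\rho(Y)$, by the gluing lemma. Hence $\rho$ preserves and reflects weak equivalences, and the unit and counit of the adjunction are weak equivalences. It follows that $\rho$ and $\Sing$ both preserve homotopy pushouts. They also preserve $0$-cells, so by $(*)$ they preserve finite domination.

We now use the approximation theorem \cite[1.6.7]{Wal}. It says that an exact functor $F$ between categories of this kind is an equivalence on $K$-theory if it reflects weak equivalences and every map $FY\to Z$ factors as $F$ of a cofibration $Y\cof Y'$ followed by a weak equivalence $FY'\to Z$. For $\rho$, take $Y'$ to be the mapping cylinder of the adjoint map $Y\to\Sing Z$. For the inclusion, take $Y'=(Y\times I)\cup_YZ$. The free end $Y\to Y'$ is a fiberwise cofibration and supplies the section from $X$, and $Y'\to Z$ is a weak equivalence.
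\end{proof}

From now on $X$ is a simplicial $G$-set, and $A_G(X)$ means $K_G(R^G_s(X\times-))$. The results for $G$-spaces follow by applying $\Sing$ and Lemma \ref{lem:models}. We call the simplices of $Y$ outside $X$ \emph{relative}. For a simplex $\sigma$ of $Y$, we write $v(\sigma)$ for the initial vertex of $r(\sigma)$.

\subsection{Constructing the linearization}
Let $b$ be a vertex of a simplicial set $B$, and let $\widetilde B_b$ be the universal cover of its component, based at $b$. The classical linearization of a retractive object $Z$ over $B$ is the complex of $\ZZ[\Pi(B)]$-modules
\[
\ell(Z)(b)=C_*(Z\times_B\widetilde B_b,\ \widetilde B_b),
\]
where we use unnormalized chains. It has as a basis the pairs $(\sigma,\gamma)$, with $\sigma$ a relative simplex and $\gamma\colon v(\sigma)\to b$ a morphism of $\Pi(B)$.

\begin{definition}
For a retractive simplicial $G$-set $Y$ over $X$, let $L(Y)$ be the complex of $\ZPi$-modules
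\[
L(Y)(U,x)=\ell(Y^U)(x).
\]
In degree $m$ it has as a basis the pairs $(\sigma,\gamma)$, where $\sigma\colon U\to Y_m\setminus X_m$ is a $G$-map and $\gamma\colon v(\sigma)\to x$ is a morphism of $\Pi(X^U)$. A morphism $(\alpha,\delta)$ of the total ringoid acts by $(\sigma,\gamma)\mapsto(\sigma\alpha,\ \delta\circ\alpha^*\gamma)$.
\end{definition}

\begin{lemma}\label{lem:exact}
The module $L_m(Y)$ is free, with one representable summand for each orbit of relative $m$-simplices. Moreover, $L$ is an exact functor $R^G_s(X)\to\Perf(\Gamma(\ZPi))$.
\end{lemma}

\begin{proof}
The basis elements for which $\sigma$ lands in a given orbit $V$ span the module represented by $(V,v|_V)$. This proves the first claim, and shows that $L$ takes injections to degreewise split injections.

At each $(U,x)$, the functor $L$ is the composite of taking fixed points, pulling back along a covering, and taking relative chains. Each step preserves weak equivalences and pushouts along injections. A quasi-isomorphism between bounded below complexes of projectives is a chain homotopy equivalence, so $L$ preserves weak equivalences. Finally, $L$ of a $0$-cell is homotopy equivalent to a representable module in degree zero. By $(*)$, it takes finitely dominated objects to perfect complexes.
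\end{proof}

Since $T$ is discrete, the coefficient ringoid of $X\times T$ is $\ZPi\times T$. So Lemma \ref{lem:exact} gives exact functors $L\colon R^G_s(X\times T)\to\Perf_{\ZPi}(T)$.

\begin{proposition}\label{prop:morphism}
These functors form a morphism of Mackey systems.
\end{proposition}

\begin{proof}
The basis of $L(Y)(U,x,t)$ consists of the pairs $(\sigma,\gamma)$ in which $\sigma$ lies over $t\colon U\to T$. Let $f\colon T'\to T$ be a $G$-map. The relative simplices of $f^*Y$ form the pullback along $f$ of those of $Y$. So the maps $\sigma$ for $f^*Y$ over $t'$ are the maps $\sigma$ for $Y$ over $ft'$. This gives an isomorphism $Lf^*\cong f^*L$, compatible with composition in $f$.

Now let $Y$ be an object over $X\times T'$. The relative simplices of $f_!Y$ are those of $Y$, and a map $\sigma$ lies over $t$ exactly when it lies over some $t'$ with $ft'=t$. This $t'$ is unique. The canonical map
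\[
(f_!LY)(U,x,t)=\bigoplus_{ft'=t}L(Y)(U,x,t')\longrightarrow L(f_!Y)(U,x,t)
\]
is therefore a bijection on bases.
\end{proof}

\begin{definition}
The \emph{equivariant linearization} is the map of genuine $G$-spectra
\[
L\colon A_G(X)\to K_G(\Perf_{\ZPi})\simeq K_G(\ZPi)
\]
given by Propositions \ref{prop:morphism} and \ref{prop:machine} and by \eqref{eq:perf}.
\end{definition}

\begin{remark}
For a topological retractive space $Z$, the complex $L(\Sing Z)$ is the singular complex used in \cite{CCM}. The unit $Y\to\Sing\rho(Y)$ is a natural weak equivalence. So on each fixed point level, our functor agrees with theirs up to natural quasi-isomorphism.
\end{remark}

\subsection{Linearization and the splittings}
Fix $i$, and write $H=H_i$, $N=N_G(H)$ and $W=WH$. Let $EW$ be the nerve of the groupoid with object set $W$ and one morphism between any two objects. We have the maps
\[
X^H\xleftarrow{\ \pi\ }X^H\times EW\xrightarrow{\ q\ }B_i=(X^H\times EW)/W=X^H_{hW}.
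\]
The map $q$ is a principal $W$-covering, and $\pi$ is a weak equivalence of underlying simplicial sets. Write $q^*$ for pullback along $q$ and $\pi_!$ for pushout along $\pi$. For a retractive $W$-object $P$ over $X^H$, put
\[
\lambda(P)=(G\times_NP)\cup_{G\times_NX^H}X.
\]

For a retractive $G$-object $Y$ over $X$, let $F_iY$ be the union of $X$ and the simplices whose isotropy group is conjugate to some $H_j$ with $j\leq i$. Simplicial operators and $G$-maps can only enlarge isotropy groups, so $F_iY$ is a subobject, natural in $Y$. Put $\gr_iY=F_iY\cup_{F_{i-1}Y}X$, and define
\[
\iota_i(Z)=\lambda\,\pi_!\,q^*Z,\qquad p_i(Y)=\big((\gr_iY)^H\times EW\big)/W.
\]
The functors $p_i$ are the simplicial form of the projections in \cite{BD}.

\begin{proposition}[compare \cite{BD}]\label{prop:Asplit}
The functors $\iota_i\colon R_s(B_i)\to R^G_s(X)$ and $p_i\colon R^G_s(X)\to R_s(B_i)$ are exact. They induce inverse equivalences between $\prod_iA(B_i)$ and $A_G(X)^G$.
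\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:split}.

\emph{The filtration.} For a subobject $Y'\subseteq Y$ we have $F_iY'=Y'\cap F_iY$. It follows that $F_i$ preserves injections and pushouts along them, and that $F_{i-1}Y\cup_{F_{i-1}Y'}F_iY'\to F_iY$ is injective. By the equivariant Whitehead theorem, a weak equivalence realizes to a $G$-homotopy equivalence relative to $|X|$. Such maps and homotopies preserve the subspaces $|F_iY|$, so $F_i$ preserves weak equivalences. By the gluing lemma, so does $\gr_i$. Both take a $0$-cell to itself or to zero. Thus $F_{i-1}\cof F_i\twoheadrightarrow\gr_i$ is a cofibration sequence of exact endofunctors of $R^G_s(X)$.

\emph{The functors $\iota_i$ and $p_i$.} Call a retractive $W$-object over $X^H$ \emph{relatively free} if $W$ acts freely on its relative simplices. The objects $\pi_!q^*Z$ and $(\gr_iY)^H$ are relatively free. A map between relatively free objects is the identity on the fixed points of nontrivial subgroups, so it is a weak equivalence as soon as its underlying map is. By the gluing lemma, $\lambda$ preserves weak equivalences, and
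\begin{equation}\label{eq:collapse}
q^*Z\to\pi_!q^*Z\quad\text{is an underlying weak equivalence.}
\end{equation}
Hence $\iota_i$ preserves weak equivalences, as does $p_i$. Both preserve injections and pushouts along them. The functor $\iota_i$ takes $0$-cells to $0$-cells. The functor $p_i$ takes a $0$-cell either to zero or to $B_i\amalg EW$, which is weakly equivalent to a $0$-cell. So both are exact functors between the stated categories.

\emph{The composites.} A $G$-set all of whose isotropy groups are conjugate to $H$ is induced from the $N$-set of its $H$-fixed points. Applied to relative simplices, this gives
\[
\lambda\big((\gr_iY)^H\big)\cong\gr_iY,\qquad\text{and}\qquad \lambda(P)^H\cong P\quad\text{for relatively free }P.
\]
We have $q^*p_iY=(\gr_iY)^H\times EW$. By \eqref{eq:collapse}, the projection induces a weak equivalence $\pi_!q^*p_iY\to(\gr_iY)^H$. Applying $\lambda$ gives a natural weak equivalence $\iota_ip_iY\to\gr_iY$, which is hypothesis (a).

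The relative simplices of $\iota_jZ$ have isotropy conjugate to $H_j$. So $p_i\iota_j$ is zero for $i\neq j$, and $p_i\iota_iZ\cong(\pi_!q^*Z\times EW)/W$. The map \eqref{eq:collapse} and the retraction $q^*Z\to X^H\times EW\to EW$ define a weak equivalence $q^*Z\to\pi_!q^*Z\times EW$ of free $W$-objects. Its quotient by $W$ is a natural weak equivalence $Z\to p_i\iota_iZ$. This is hypothesis (b).
\end{proof}

\begin{theorem}\label{thm:compatible}
There is an isomorphism of ringoids $\ZPi^{H_i}_\theta\cong\ZZ[\Pi(B_i)]$, under which $L\circ\iota_i\cong\iota_i\circ\ell$. Consequently the following square commutes up to homotopy:
\[
\begin{tikzcd}[column sep=large]
A_G(X)^G\ar[r,"L^G"]\ar[d,"(p_i)"',"\simeq"] & K_G(\ZPi)^G\ar[d,"(p_i)","\simeq"']\\
\prod_iA(B_i)\ar[r,"\prod\ell"'] & \prod_iK(\ZZ[\Pi(B_i)]).
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
The vertices of $B_i$ are the $\bar x=q(x,1)$, one for each vertex $x$ of $X^H$. A path class $\bar y\to\bar x$ has a unique lift to $X^H\times EW$ ending at $(x,1)$. This lift starts at $(wy,w)$ for a unique $w\in W$. Since $EW$ is contractible, we obtain a bijection
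\[
\Pi(B_i)(\bar y,\bar x)\cong\coprod_{w\in W}\Pi(X^H)(wy,x).
\]
To lift a composite, one translates the lift of the first path so that it meets the lift of the second. So composition becomes $(w,\delta)\circ(w',\gamma)=(ww',\ \delta\circ w\gamma)$, which is the composition in $\ZPi^H_\theta$. This proves the first claim.

Let $Z\in R_s(B_i)$. Every orbit of relative simplices of $\iota_iZ$ is isomorphic to $G/H$. By Lemma \ref{lem:exact}, each $L_m(\iota_iZ)$ is a sum of representables of type $i$. For such a module $M$, the natural map $\iota_i(M|)\to M$ is an isomorphism, where $M|$ is the restriction to the full subringoid $\ZPi^H_\theta$. It therefore suffices to identify $L(\iota_iZ)|$ with $\ell(Z)$.

A basis element of $\ell(Z)(\bar x)$ is a relative simplex $\tau$ of $Z$ with a path class $v(\tau)\to\bar x$. Lift the path class so that it ends at $(x,1)$. Its starting point selects a lift $\sigma$ of $\tau$ to $q^*Z$, that is, a relative simplex of $(\iota_iZ)^H$. Its projection to $X^H$ is a path class $v(\sigma)\to x$. By unique path lifting, this is a bijection onto the basis of $L(\iota_iZ)(G/H,x)$. The bijection is natural in $Z$ and commutes with face maps. It also commutes with the action of the ringoid, since on both sides $(w,\delta)$ sends $(\sigma,\gamma)$ to $(w\sigma,\ \delta\circ w\gamma)$. Hence $L\circ\iota_i\cong\iota_i\circ\ell$.

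So the square commutes when its vertical maps are replaced by the maps $\sum_iK(\iota_i)$ in the opposite direction. By Proposition \ref{prop:Asplit} and Theorem \ref{thm:Ksplit}, these are inverse to the maps $(p_i)$.
\end{proof}

This proves Theorem \ref{D}. For Theorem \ref{C} we use the classical theorem of Waldhausen that $\ell\colon A(B)\to K(\ZZ[\Pi(B)])$ is $2$-connected, that is, bijective on $\pi_0$ and $\pi_1$ and surjective on $\pi_2$. See \cite[Theorem 3.6]{ELPUW} for the statement with fundamental groupoids.

\begin{theorem}\label{thm:connected}
The map $L\colon A_G(X)\to K_G(\ZPi)$ has the classical linearization as its underlying map, and $L^H$ is $2$-connected for every $H\leq G$.
\end{theorem}

\begin{proof}
Taking the fiber over $eH$ identifies objects over $X\times G/H$ with $H$-objects over $X$. This identifies the functor $L$ at $G/H$ with the functor $L$ for the group $H$. For $H=e$, that functor is $\ell$. In general, Theorem \ref{thm:compatible} for the group $H$ shows that $L^H$ is a finite product of classical linearization maps, so it is $2$-connected.
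\end{proof}

\subsection{Lifting the geometric invariants}
Let $X$ be a $G$-space and put $\Gamma=\Gamma(\ZPi)$. We recall the invariants from \cite[\S14]{Luck}. If $X$ is finitely dominated, its chain complex over $\Gamma$ has a class in $K_0(\Gamma)\cong U^G(X)\oplus\mathrm{Wa}^G(X)$. The two components of this class are the equivariant Euler characteristic and the finiteness obstruction. If $X$ is a finite $G$-CW complex, a $G$-homotopy equivalence from another such complex to $X$ has a torsion in a quotient $\mathrm{Wh}^G(X)$ of $K_1(\Gamma)$.

\begin{corollary}\label{cor:invariants}
If $X$ is finitely dominated, then $\pi_0^GA_G(X)\cong U^G(X)\oplus\mathrm{Wa}^G(X)$, and the components of $[X\amalg X]$ are the equivariant Euler characteristic and finiteness obstruction. If $X$ is a finite $G$-CW complex, then $L$ induces a surjection $\pi_1^GA_G(X)\to\mathrm{Wh}^G(X)$, so every equivariant Whitehead torsion lifts to $A_G(X)$.
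\end{corollary}

\begin{proof}
By Theorem \ref{thm:connected}, $L$ identifies $\pi_k^GA_G(X)$ with $K_k(\Gamma)$ for $k=0,1$. It takes the retractive space $X\amalg X$ to the chain complex of $X$ over $\Gamma$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:machine}}\label{app}

We follow the steps by which $A_G(X)$ is built in \cite[\S4]{MM}, checking that they use only Definition \ref{def:system} and respect morphisms. We need two published results.

The first is the universal property of spans \cite[Theorems 5.2.1 and 5.3.7]{BDA}; see also \cite{DPP}. A pseudofunctor $f\mapsto f^*$ with left adjoints satisfying condition (3) extends to the bicategory of spans. The span $\sigma=(T\xleftarrow{a}S\xrightarrow{b}T')$ acts by $\sigma_*=b_!a^*$, and maps of spans act through the counits. A pseudonatural transformation $\Phi$ for which the maps $f_!\Phi\to\Phi f_!$ are invertible extends to a pseudonatural transformation on spans.

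The second is \cite[Proposition 4.6]{MM}. Let $\mathcal S_{H,H'}$ be the category of finite retractive $G$-sets over $G/H\times G/H'$, with the strictly associative and unital composition of \cite[Definition 4.3]{MM}. Suppose that Waldhausen categories $R^H$ carry a strictly associative and unital action $R^H\times\mathcal S_{H,H'}\to R^{H'}$, which is exact in the first variable and preserves finite coproducts in the second. Then the spectra $K(R^H)$ form a spectral Mackey functor, and hence a genuine $G$-spectrum by \cite{GM}. The construction applies a multifunctor to the action, so exact functors that commute strictly with the actions induce a map of $G$-spectra \cite[\S2]{MM2}.

\begin{proof}[Proof of Proposition \ref{prop:machine}]
By the first result, spans act pseudofunctorially on the categories $\cC(G/H)$. They act by exact functors, by condition (2). By condition (1), the functor $\sigma\mapsto\sigma_*A$ preserves finite coproducts for each object $A$.

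Deleting the section identifies $\mathcal S_{H,H'}$ with the category of spans and partially defined maps $\sigma\supseteq\sigma_0\to\tau$. Let such a map act as the given map $(\sigma_0)_*A\to\tau_*A$ on one summand of $\sigma_*A$, and as zero on the complementary summand. Maps out of a coproduct are determined on its summands. So this rule is functorial, and the structure isomorphisms
\[
(\tau\sigma)_*\cong\tau_*\sigma_*,\qquad \sigma_*\Phi\cong\Phi\sigma_*
\]
remain natural for partially defined maps.

It remains to make the action strict. Let $R^H$ have as objects the pairs $(A,\sigma)$, with $A\in\cC(G/J)$ and $\sigma\in\mathcal S_{J,H}$ for some $J\leq G$. Its morphisms, cofibrations and weak equivalences are those between the objects $\sigma_*A$. Then $(A,\sigma)\mapsto\sigma_*A$ is an exact equivalence $R^H\to\cC(G/H)$. Let $\tau$ act by $(A,\sigma)\mapsto(A,\tau\sigma)$, and let a morphism $\Phi$ act by $(A,\sigma)\mapsto(\Phi A,\sigma)$. On morphisms of $R^H$, use the two structure isomorphisms above. The axioms for a pseudofunctor say that the action is strictly associative and unital, and the axioms for a pseudonatural transformation say that $\Phi$ commutes with it strictly. The second result now gives $K_G(\cC)$ and $K_G(\Phi)$, with the stated fixed points and structure maps.
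\end{proof}

\end{document}
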